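# Eigenstates of the quantum baker map on the sphere are at least two thirds uniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study individual eigenstates of the quantum baker map on the sphere. When the matrix size $N$ tends to infinity outside a set of density zero, every limit of their Husimi distributions dominates two thirds of the uniform measure. No eigenstate is discarded. Each limit therefore has full support and dynamical entropy at least $\frac23\ln2$, and scars carry at most one third of its weight. The admissible sizes are described by the binary digits of $1/(N-1)$. The proof controls diffraction in operator norm and shows that certain correlations vanish between one and two Ehrenfest times.

## I. Introduction

The baker map is a basic test of the correspondence between classical and quantum chaos. Its quantizations on the torus are due to Balazs and Voros [1] and Saraceno [2]. Degli Esposti, Nonnenmacher and Winn [3] proved that most of the eigenstates become uniformly distributed, and Shou [4] extended this to shrinking spectral windows. These results allow exceptional eigenstates.

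Statements about *every* eigenstate are known for systems without diffraction; see [5] for a recent survey. Anantharaman and Nonnenmacher [6] showed that limit measures have at least half of the maximal entropy, both for the Walsh model of the baker map and in constant negative curvature. Dyatlov and Jin [7] proved full support on hyperbolic surfaces. Neither property implies the presence of a uniform component. For the exactly solvable cat maps, Kurlberg and Rudnick [8] proved equidistribution along a set of dimensions of density one. In arbitrary dimensions the uniform component of a cat map limit weighs at least as much as its atoms, and scars of weight $1/2$ do occur [9].

Pakoński, Ostruszka and Życzkowski [10] constructed a quantum baker map $B$ on the sphere out of Wigner rotation matrices of even size $N$. They supported its correspondence with a classical map $M$ numerically, and noticed scars in some eigenstates. In this work we prove the correspondence and bound the non-uniform part of all eigenstates.

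Let $T=\lfloor\log_2(N-1)\rfloor$ be the Ehrenfest time. Call a sequence of even sizes $N\to\infty$ *normal* if the points
$$2^t/(N-1)\bmod 1,\qquad T\le t<2T,$$
become uniformly distributed. We write $\mathrm{vol}$ for the uniform probability measure.

**Theorem.** *Along a normal sequence of sizes, let $\psi_N$ be unit vectors with $\|B\psi_N-\omega_N\psi_N\|=o(1/\log N)$, where $|\omega_N|=1$. Then every weak limit $\mu$ of their Husimi distributions is invariant under $M$, and*
$$\mu\ \ge\ \tfrac23\,\mathrm{vol}.$$
*There is a normal sequence of density one among the even integers.*

Since entropy is affine and $\mathrm{vol}$ has entropy $\ln 2$, the entropy of $\mu$ is at least $\frac23\ln2$. Every set of zero area has weight at most $1/3$, and the only possible ergodic limit is $\mathrm{vol}$.

The idea is to evolve one observable in both directions of time. In one direction it becomes a sum of rapidly oscillating functions of $J_z$, and in the other a sum of long shifts. Once the total time exceeds $T$, the two families commute only up to phases given by the digits of $1/(N-1)$. This makes the product of the two sums small.

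Several ingredients have precedents. The link between baker maps and the perfect shuffle is due to Lakshminarayan [11]. Shabtai [12] found the limits of the central matrix elements of $\operatorname{sgn}J_x$. The use of logarithmic times to restrict scars follows [6, 9], and we sum diffraction errors by Kato's smoothness method [13].

Section II describes the structure of the quantum map, and Section III its classical limit. Evolution up to the Ehrenfest time is treated in Section IV, and the theorem is proved in Section V. Three technical lemmas are proved in the appendices.

## II. Structure of the quantum map

Let $N=2j+1$ and $e_n=|j,n-j\rangle_z$ for $0\le n<N$, with the standard phases. We regard their span $\mathcal H$ as a subspace of $\ell^2(\mathbb Z)$ and extend operators on $\mathcal H$ by zero. Put
$$K=\operatorname{sgn}J_x,\qquad P_\pm=\tfrac12(1\pm K),\qquad E_-e_n=e_{2n},\qquad E_+e_n=e_{2n-2j}.$$

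The map defined in Section II of [10] is $B=R^{-1}\operatorname{diag}(e^{i\lambda}R',e^{-i\lambda}R'')$. Here $R$ passes from the $J_z$ basis to the $J_x$ basis, $R'_{l,m}=\sqrt2R_{l,2m+j}$ for $l,m<0$, and $R''_{l,m}=\sqrt2R_{l,2m-j}$ for $l,m>0$. Column by column this reads
$$Be_n=\sqrt2e^{i\lambda}P_-E_-e_n\quad(n<j),\qquad Be_n=\sqrt2e^{-i\lambda}P_+E_+e_n\quad(n>j).\tag1$$
The phase $\lambda$ is arbitrary and may depend on $N$. Constants implied by $\lesssim$ depend on neither $\lambda$ nor $N$.

Let $E$ be the unitary shuffle of $\mathcal H$ equal to $e^{i\lambda}E_-$ for $n<j$ and to $e^{-i\lambda}E_+$ for $n>j$. The parity $\Theta=(-1)^n$ anticommutes with $K$, so
$$B=GE,\qquad G=(1-K\Theta)/\sqrt2\ \text{ unitary}.\tag2$$

Under $v\mapsto\sum v(n)e^{in\varphi}$, the shift $Se_n=e_{n+1}$ becomes multiplication by $e^{i\varphi}$. We compare $K$ with $K_0=\operatorname{sgn}\cos\varphi$, which has zero diagonal and
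$$K_0(n,n')=\frac{2\sin(\pi(n-n')/2)}{\pi(n-n')}.$$
Let $D=K-1_{\mathcal H}K_01_{\mathcal H}$.

The distance to the poles is measured by $\rho(n)=\min(n+1,N-n)$, with $\rho=1$ outside $[0,N-1]$. For a pair $n,n'$, write $\rho,\rho'$ for the two distances, and $\rho_<,\rho_>$ for the smaller and the larger. Put $d(n,n')=\rho_<^{-1/4}\rho_>^{-3/4}$.

**Lemma 1** (Appendix A).

(a) $|D(n,n')|\lesssim d$ and $|D(n+2,n')+D(n,n')|\lesssim d/\rho$.

(b) $|K(n,n')|\lesssim(\rho\rho')^{-1/4}|n-n'|^{-1/2}$ if $|n-n'|>\rho/2$. Also $K(1,0)\gtrsim1$.

(c) Let $|v|_*^2=\sum|v(n)|^2/(n+1)$ for $v\in\mathcal H$. If $v$ is supported on even sites, then $|Kv|_*\le|v|_*$.

Let $\Lambda_a$ be the set of $n\in[0,N-1]$ with $2^a\le\rho<2^{a+1}$. On $\Lambda_a\times\Lambda_b$ we have the Hilbert–Schmidt bound
$$\big\|(\rho_>/\rho_<)^\kappa/\rho_>\big\|_{HS}\lesssim2^{-(1/2-\kappa)|a-b|}.\tag3$$
Such kernels thus define uniformly bounded operators when $\kappa<1/2$. The kernel $d$ has $\kappa=1/4$. Summing over the blocks also gives
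$$\big\|\rho^{1/8}(d/\rho)\rho'^{1/8}\big\|_{HS}\lesssim1.\tag4$$

## III. The classical limit

In the coordinates $q=(1+\cos\theta)/2$ and $\varphi\in(-\pi,\pi]$, the map $M$ sends $(q,\varphi)$ to $(2q-1,\varphi/2)$ if $q\ge\frac12$, and to $(2q,\varphi/2+\pi)$ otherwise. On the cylinder $[0,1]\times S^1$ it is inverted by the area preserving map
$$\Psi(q,\varphi)=\Big(\frac{q+\sigma(\varphi)}2,\,2\varphi\Big),\qquad\sigma=1_{\{\cos\varphi>0\}}.$$
We write $\Psi_+$ and $\Psi_-$ for the branches $\sigma=1$ and $\sigma=0$.

Diffraction arises at the equator and at the cut $\cos\varphi=0$. Let $\Pi_r$ project onto $|\cos\varphi|\le2^{-r}$, and $\Pi'_r$ onto $|n-j|\le2^{-r}N$. No state stays long in these regions.

**Lemma 2** (Appendix B). *Let $0<r\le T$, and let $\Pi$ be $\Pi_r$ or $\Pi_r'$. For $v\in\mathcal H$ and any interval $I$ of integers,*
$$\sum_{u\in I}\|\Pi B^uv\|^2\lesssim(1+|I|/r)\|v\|^2 .$$

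A *symbol* is a finite sum $a=\sum a_k(q)e^{ik\varphi}$ with $a_k$ bounded and uniformly continuous on $\mathbb R$. Put $\mathrm{Op}(a)=\sum a_k(n/2j)S^k$. This respects products and adjoints up to $o(1)$ in norm. A bounded sequence $v\in\mathcal H$ therefore has a subsequence with a limit measure $\nu$ on the cylinder, defined by $\langle v,\mathrm{Op}(a)v\rangle\to\nu(a)$.

The components of $J/j$ are, up to $o(1)$, the operators $\mathrm{Op}$ of the Cartesian coordinates. The integral of a polynomial against the Husimi distribution is, up to $o(1)$, the expectation of that polynomial in $J/j$ [14]. So the Husimi limit is the image of $\nu$ on the sphere.

Call the sequence *regular* if $\nu\{\cos\varphi=0\}=0$ and its mass within any fixed number of sites of the poles tends to zero. For a regular sequence,
$$Kv-K_0v\to0.\tag5$$
Indeed, choose a trigonometric polynomial $c(\varphi)$ with $\|1-(e^{2i\varphi}+1)c\|_{L^2(\nu)}<\delta$. Then $Dv=D(S^2+1)\mathrm{Op}(c)v+O(\delta)+o(1)$. By Lemma 1(a), the symmetry of $D$ and (4), the operator $D(S^2+1)\rho^{1/8}$ is uniformly bounded. Since $\rho^{-1/8}\mathrm{Op}(c)v\to0$, we get $Dv\to0$. Finally $\|Kv\|=\|K_0v\|$, so the part of $K_0v$ outside $\mathcal H$ also tends to zero.

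This settles the test of *regular quantization* made numerically in [10], which asks that the coherent state at $x$ be sent near $M(x)$, uniformly in $x$.

- Let $v$ be coherent states whose centres converge to a point $x$ off the equator, the poles and the meridian $\varphi=\pi$. Then $Ev$ is regular and concentrates at the height of $M(x)$, at the longitudes $\varphi/2$ and $\varphi/2+\pi$. By (1) and (5), $Bv$ concentrates at $M(x)$. The test thus holds uniformly on compact sets of such points.
- For $x$ on the equator, $E$ sends the two equal halves of $v$ to within $o(N)$ sites of opposite poles. By Lemma 1(b), $G$ keeps them there. Uniformity over the whole sphere therefore fails.

From now on $U=\bar\omega_NB$, and we drop the index $N$.

**Proposition 3.** *Let $\psi$ be unit vectors with $U\psi-\psi\to0$ and limit measure $\nu$. Then $\psi$ is regular, $\nu\{q=\frac12\}=0$, and $\nu$ is $\Psi$-invariant. For symbols $a,b$ and fixed $t\ge1$,*
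$$\|U^t\mathrm{Op}(a)\psi-\mathrm{Op}(b)\psi\|\to\|a\circ\Psi^t-b\|_{L^2(\nu)}.\tag6$$

*Proof.* Lemma 2 with $|I|=r$ gives $\limsup\|\Pi\psi\|^2\lesssim1/r$. So the cut and the equator are $\nu$-null.

Next we exclude a bound state at the south pole. Split $\psi=\psi^-+\psi^+$ into its parts on $n<j$ and $n>j$. As the equator is null, the limiting mass of $E\psi^+$ on $n\le\delta N$ tends to zero with $\delta$. Lemma 1(b) gives $\sum_{n'>\delta N}K(n,n')^2\to0$ for fixed $n$. Thus $(B\psi^+)(n)\to0$ for each $n$, and $|B\psi^+|_*\to0$.

For $v$ supported on $n<j$, Lemma 1(c) gives
$$|Bv|_*^2=\tfrac12|Ev|_*^2+\tfrac12|KEv|_*^2\le\sum\frac{|v(n)|^2}{2n+1}.$$
Taking $v=\psi^-$ yields
$$\sum\Big(\frac1{n+1}-\frac1{2n+1}\Big)|\psi(n)|^2\to0,$$
so $\psi(n)\to0$ for each $n\ge1$. Taking $v=\psi^--\psi(0)e_0$ then shows that $|(B\psi)(1)|=K(1,0)|\psi(0)|/\sqrt2+o(1)$. Hence $\psi(0)\to0$ too. The reflection $n\mapsto N-1-n$ commutes with $K$, so the same argument works at the north pole. Thus $\psi$ is regular.

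Now $B^*=\sqrt2\sum_\pm e^{\pm i\lambda}E_\pm^*P_\pm$ and $\mathrm{Op}(a)E_\pm^*=E_\pm^*\mathrm{Op}(a\circ\Psi_\pm)$. By (5), we may replace $P_\pm$ by $P^0_\pm=(1\pm K_0)/2$ on both $\psi$ and $\mathrm{Op}(b)\psi$. Therefore
$$\|\mathrm{Op}(a)B^*\psi-B^*\mathrm{Op}(b)\psi\|\le\sqrt2\sum_\pm\big\|\big(\mathrm{Op}(a\circ\Psi_\pm)P^0_\pm-P^0_\pm\mathrm{Op}(b)\big)\psi\big\|+o(1).$$
Since the cut is null, $P^0_\pm$ can be approximated here by symbols. This gives
$$\limsup\|U\mathrm{Op}(a)\psi-\mathrm{Op}(b)\psi\|\le2\|a\circ\Psi-b\|_{L^2(\nu)}.$$
Pairing with $\psi$ and letting $b\to a\circ\Psi$ proves invariance. Applying the bound $t$ times, with arbitrarily accurate approximations at each step, proves (6). ∎

As points of the sphere, $M\Psi(x)=x$ for $\nu$-almost every $x$. So the Husimi limit is $M$-invariant.

## IV. Evolution up to the Ehrenfest time

Let $Z$ be multiplication by $e^{2\pi in/(N-1)}$. Let $\eta$ vanish on $[0,2]$, equal $1$ on $[3,\infty)$, and be linear in between. For $0<|k|\le N/20$, define a shift that avoids the poles:
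$$Y_k=\chi_kS^k,\qquad\chi_k=\eta\big((\rho-1)/|k|\big).$$
Then $Y_k=1_{\mathcal H}Y_k1_{\mathcal H}$. The definition of $E$ gives $Z^kE=EZ^{2k}$ and
$$Y_k-E^*Y_{2k}E=F_k,\qquad F_k=\big(1-\eta(|n-j|/|k|)\big)S^k .$$
For $A$ on $\mathcal H$ commuting with $\Theta$, put
$$\Delta(A)=GAG^*-A=\tfrac12[A,K](\Theta-K)=\tfrac12(K-\Theta)[A,K].\tag7$$
From (2) we obtain exact identities on $\mathcal H$, the second for even $k$:
$$BZ^{2k}B^*=Z^k+\Delta(Z^k),\qquad BY_kB^*=Y_{2k}+\Delta(Y_{2k})+BF_kB^*.\tag8$$

The error terms need not be small in norm. However, they are localized, and their sums over dyadic $k$ grow slowly. In this section $l\neq0$ is a fixed integer, on which constants may depend.

**Lemma 4** (Appendix C). *Let $k=l2^i$ with $|k|\le N/20$. Take either $A_i=Z^k$ and $\epsilon_i=|k|/(N-1)$, or $A_i=Y_k$ with $i\ge2$ and $\epsilon_i=1/|k|$. For any interval $I$ of such indices, and whenever $\epsilon_i\le2^{-r}$,*
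$$\Big\|\sum_{i\in I}\Delta(A_i)\Big\|\lesssim|I|^{1/2},\qquad\|\Delta(A_i)-\Pi_{r/16}\Delta(A_i)\Pi_{r/16}\|\lesssim2^{-r/16}.$$

The operators $F_k$ have analogous properties. First, $F_k=\Pi'_rF_k\Pi_r'$ if $4|k|\le2^{-r}N$. Second, each nonzero entry of $F_k$ has its row or its column at distance between $|k|/2$ and $4|k|$ from $j$. These shells have bounded overlap for dyadic $k$, so Cauchy–Schwarz gives $\|\sum_{i\in I}F_{l2^i}\|\lesssim|I|^{1/2}$.

**Proposition 5.** *Let $L=\lfloor\sqrt T\rfloor$ and $s\ge2$. Uniformly over intervals $I\subset[s,T-L]$ of $L$ integers,*
$$\Big\|\frac1L\sum_{t\in I}\big(B^{-t}Z^lB^t-Z^{l2^t}\big)\Big\|_{\mathcal H}\lesssim\frac{\log T}{\sqrt L},$$
$$\Big\|\frac1L\sum_{t\in I}\big(B^{t-s}Y_{l2^s}B^{s-t}-Y_{l2^t}\big)\Big\|\lesssim\frac1{\sqrt s}+\frac{\log T}{\sqrt L}.$$

*Proof.* Iterating (8) expresses these differences through sums
$$\frac1L\sum_{t\in I}\sum_iB^{\pm(t-i)}X_iB^{\mp(t-i)}.$$
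There are three families of errors $X_i$, and we assign each term a depth:

- $\Delta(Z^{l2^i})$ for $0\le i<t$, of depth $T-i-C$;
- $F_{l2^i}$ for $s\le i<t$, of depth $T-i-C$;
- $\Delta(Y_{l2^i})$ for $s<i\le t$, of depth $i$.

Here $C$ is an integer with $2^C\ge4|l|$.

In one family, consider the at most $r$ indices with depth in $[r,2r)$. At a total cost $O(r2^{-r/16})$ we may replace each $X_i$ by $\Pi X_i\Pi$, where $\Pi$ is $\Pi_{r/16}$ or $\Pi'_r$. Now collect the terms with the same $u=t-i$. The values of $u$ lie in an interval of length $r+L$. For each of them the sum of the $X_i$ has norm $\lesssim\min(r,L)^{1/2}$.

Test the resulting operator between two unit vectors, use Cauchy–Schwarz in $u$, and apply Lemma 2 to both vectors. Its norm is
$$\lesssim L^{-1}\min(r,L)^{1/2}(1+L/r)\lesssim\min(r,L)^{-1/2}.$$
It remains to sum over $O(\log T)$ dyadic ranges of depth. The smallest depth is at least $L-C$ in the first two families, and exceeds $s$ in the third. ∎

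## V. The uniform component of the eigenstates

Let $\psi$ be as in the theorem, and pass to a subsequence with limit measure $\nu$. Note that $U^t\psi=\psi+o(1)$ uniformly for $|t|\le2T$. Let $a=\sum_{k\ne0}a_ke^{2\pi ikq}$ be a real trigonometric polynomial. We shall prove
$$3\,\nu(a)^2\le\nu(a^2).\tag9$$
Put
$$f=\mathrm{Op}(a)\psi,\qquad\bar f=\frac1L\sum_{i=0}^{L-1}U^if,\qquad c(\tau)=\langle\bar f,U^\tau\bar f\rangle.$$

**Vanishing of correlations.** We first show that
$$\frac1T\sum_{\tau=T}^{2T}|c(\tau)|\to0.\tag{10}$$

Fix $\epsilon>0$. Since $\Psi$ contracts $q$, for some $r$ the function $a\circ\Psi^r$ is uniformly within $\epsilon$ of a function of $\varphi$ alone. Approximate the latter in $L^2(\nu+\mathrm{vol})$ and remove its mean, which is $O(\epsilon)$. This gives a trigonometric polynomial $b=\sum_{l\ne0}b_le^{il\varphi}$ with $\|a\circ\Psi^r-b\|_{L^2(\nu)}\lesssim\epsilon$.

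By invariance, the same bound holds for $a\circ\Psi^{r+s}-b(2^s\varphi)$, for every $s$. Regularity gives $S^k\psi-Y_k\psi\to0$ for fixed $k$. So (6) yields, for fixed $s\ge2$,
$$U^{r+s}f=\sum_lb_lY_{l2^s}\psi+O(\epsilon)+o(1).$$

For $T\le\tau\le2T-5L$, write $\tau=t+t'$ with $|t-t'|\le1$. Proposition 5 gives, uniformly in $\tau$,
$$U^{-t}\bar f=A\psi+o(1),\qquad U^{t'}\bar f=A'\psi+O(\epsilon)+O_b(s^{-1/2})+o(1),$$
where
$$A=\frac1L\sum_{i=0}^{L-1}\sum_ka_kZ^{k2^{t-i}},\qquad A'=\frac1L\sum_{i'=0}^{L-1}\sum_lb_lY_{l2^{t'-r+i'}}.$$
The operator $A$ is Hermitian with norm at most $\sup|a|$. Hence
$$|c(\tau)|\le\|AA'\|+O(\epsilon)+O_b(s^{-1/2})+o(1).\tag{11}$$

We now use the exact relation $Z^kY_{k'}=e^{2\pi ikk'/(N-1)}Y_{k'}Z^k$. Let $\Omega(x)$ be the $p\times p$ matrix with entries $\exp(2\pi i\,2^{u+u'}x)$, $0\le u,u'<p$, and let $h_p(x)=\|\Omega(x)\|/p$. With $x=kk'/(N-1)$,
$$\Big\|\frac1{p^2}\sum_{u,u'}Z^{k2^u}Y_{k'2^{u'}}\Big\|=\Big\|\frac1{p^2}\sum_{u,u'}Y_{k'2^{u'}}\,\Omega_{u'u}(x)\,Z^{k2^u}\Big\|\le h_p(x).$$
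Indeed, the middle sum is a row of $p$ contractions, times $\Omega$, times a column of $p$ contractions.

The function $h_p$ is continuous and periodic, and
$$\int_0^1\operatorname{Tr}(\Omega\Omega^*)^2\,dx=\#\{(u,v,u',v'):(2^u-2^v)(2^{u'}-2^{v'})=0\}\le2p^3.$$
So $\int_0^1h_p\le(2/p)^{1/4}$.

An average of $L$ consecutive contractions equals, up to $O(p/L)$, the average of their sliding averages of length $p$. For fixed $p$ it follows that
$$\|AA'\|\le\sum_{k,l}\frac{|a_kb_l|}{L^2}\sum_{i,i'}h_p\Big(\frac{kl\,2^{\tau-r-i+i'}}{N-1}\Big)+o(1).$$
Average over $\tau$. Since $L=o(T)$ and the sizes are normal, the average of the right side tends to $\sum|a_kb_l|\int h_p$. Insert this in (11), and let $p\to\infty$, then $s\to\infty$, then $\epsilon\to0$. This proves (10).

**The factor three.** For small $\delta>0$, let
$$\gamma(\xi)=\frac1W\sum_{\delta T\le u\le T}\frac{e^{iu\xi}}u,\qquad W=\sum_{\delta T\le u\le T}\frac1u\ \to\ \ln\frac1\delta.$$
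For $|\xi|\le\pi$, the terms with $u|\xi|\le1$ have positive real parts, and their imaginary parts sum to $O(1)$. The other terms sum to $O(1)$ by Abel summation. Thus $\gamma$ lies within $O(1/W)$ of the segment $[0,1]$.

Define
$$Q(\xi)=3+4\operatorname{Re}\big(e^{iT\xi}\gamma\big)+2\operatorname{Re}\big(e^{2iT\xi}\bar\gamma\big).$$
For $\gamma\in[0,1]$ this equals $3(1-\gamma)+\gamma(1+2\cos T\xi)^2\ge0$. So $Q\ge-C/W$ with an absolute constant $C$, and $Q(0)=9$.

Let $\hat Q$ be the Hermitian operator obtained by substituting $U$ for $e^{i\xi}$. Then $\hat Q\psi=9\psi+o(1)$. Splitting off the component of $\bar f$ along $\psi$ gives
$$\langle\bar f,\hat Q\bar f\rangle\ge9|\langle\psi,\bar f\rangle|^2-C\|\bar f\|^2/W-o(1).$$
The nonzero frequencies of $Q$ have modulus in $[T,2T]$ and coefficients $O(1/\delta T)$. By (10), the left side is therefore $3\|\bar f\|^2+o(1)$. Finally $\langle\psi,\bar f\rangle\to\nu(a)$ and $\|\bar f\|^2\le\nu(a^2)+o(1)$. Letting $\delta\to0$ proves (9).

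**From (9) to the measure.** The law of $q\bmod1$ under $\nu$ is invariant under doubling. By ergodicity of Lebesgue measure, it is a multiple of Lebesgue measure plus a singular part, of mass $w$ say.

Choose trigonometric polynomials with values in $[0,1]$ that tend to $0$ in Lebesgue measure and to $1$ in the singular measure, and subtract their means. In the limit, (9) reads $3w^2\le w$. So $w\le1/3$.

The word $\sigma(2^{r-1}\varphi),\dots,\sigma(\varphi)$ gives the first $r$ binary digits of $q\circ\Psi^r$. By invariance, each word has $\nu$-probability at least $\frac23\,2^{-r}$. These words are the itineraries of $|\varphi|$ under the tent map, so they label the $2^r$ equal subintervals of $[0,\pi]$. The interior endpoints are null, because they reach the cut under doubling.

Hence the absolutely continuous part of the law of $\varphi$ has mass at least $2/3$. This law is invariant under doubling, so that part is uniform.

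If $a\ge0$ is continuous on the cylinder, then $a\circ\Psi^r$ is, for large $r$, uniformly close to a nonnegative function of $\varphi$. Both $\nu$ and $\mathrm{vol}$ are invariant, so $\nu(a)\ge\frac23\mathrm{vol}(a)$. This proves $\mu\ge\frac23\mathrm{vol}$.

**Counting the sizes.** For given $T$, the numbers $2^T/(N-1)$ with $N$ even are more than $2^{-T-1}$ apart. So at most two of them share their first $T$ binary digits.

Call $N$ *$k$-good* if every block of length $k$ occurs among these digits with frequency within $4^{-k}$ of $2^{-k}$. Apply Hoeffding's inequality to each class of positions modulo $k$. It shows that only $O_k(2^{(1-c_k)T})$ digit strings fail, for some $c_k\in(0,1)$. Hence only $O_k(X^{1-c_k})$ sizes $N\le X$ are not $k$-good.

Any sequence of $k$-good sizes with $k\to\infty$ is normal. Letting $k$ grow slowly with $N$ gives a normal sequence of density one. The theorem is proved. ∎

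An explicit normal sequence is $N=2\lfloor2^k/\beta\rfloor$, where $\beta>0$ is normal in base two. This follows from $2^t/(N-1)=2^{t-k-1}\beta+O(2^{t-2k})$.

**Corollary.** *For each continuous $a\ge0$ on the sphere and each $\epsilon>0$, there is $c>0$ with the following property. For all but $O(X^{1-c})$ even $N\le X$, and all $\lambda$, the Husimi average of $a$ in every eigenstate of $B$ is at least $\frac23\mathrm{vol}(a)-\epsilon$.*

Otherwise there would be, for each $k$, arbitrarily large $k$-good sizes violating the bound. A diagonal choice would then contradict the theorem.

## VI. Concluding remarks

For almost all matrix sizes, at most one third of any eigenstate of the baker map on the sphere can fail to spread uniformly. The constant comes from the window $[T,2T]$ in (10). We do not claim that it is optimal. Complete equidistribution of all eigenstates is not proved here, nor are the random matrix statistics reported in [10].

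The sizes $N=2^k$ do not form a normal sequence, since the points $2^t/(N-1)$ then cluster at zero. Sections III and IV hold for all even sizes. The further variants in the appendices of [10] and the map on the torus are not covered. On the torus a fixed point lies on both cuts, so Lemma 2 would need a replacement.

## Appendix A. Matrix elements of $\operatorname{sgn}J_x$

The real symmetric matrix $K$ couples only sites of opposite parity. Its block $H$ with odd rows and even columns is orthogonal.

In the $J_x$ basis $J_z$ is tridiagonal. So $[J_z,K]$ is a multiple of $|\Theta u\rangle\langle u|-|u\rangle\langle\Theta u|$, where $u=|\frac12\rangle_x$. Hence
$$H(n,n')=\frac{\beta_n\alpha_{n'}}{n-n'},$$
with $\beta$ and $\alpha$ proportional to the odd and even parts of $u$.

These parts are the lowest eigenvectors of $J_x^2$ on the two sublattices. There $J_x^2$ is tridiagonal with positive off-diagonal entries, so by Perron–Frobenius $\alpha$ and $\beta$ alternate strictly in sign. The overall sign is fixed by $K(0,1)J_x(1,0)=|J_x|(0,0)>0$.

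Orthogonality of the columns says that $\Phi(x)=\sum\beta_n^2/(n-x)$ has the same value at all even sites. It is positive at $0$, so we may scale it to $1$. Then
$$1-\Phi(x)=\prod_{n'\text{ even}}(n'-x)\Big/\prod_{n\text{ odd}}(n-x).$$
The residues give $\beta_n^2$, and the normalization $\alpha_{n'}^2\Phi'(n')=1$ gives $\alpha_{n'}^2$. At a site $n$ of either parity the result is
$$\frac{\prod_{m-n\text{ odd}}|m-n|}{\prod_{m-n\text{ even},\,m\ne n}|m-n|}=\frac2\pi\,g(n)^{\pm2},\qquad g(x)^2=\frac{\Gamma(\frac{x+1}2)\,\Gamma(\frac{N-x+1}2)}{\Gamma(\frac x2+1)\,\Gamma(\frac{N-x}2)},$$
with the upper sign for even $n$. Therefore
$$K(n,n')=K_0(n,n')\,w(n)/w(n'),$$
where $w=g$ if $n$ is even and $w=1/g$ if $n$ is odd.

By Stirling's formula and the corresponding bounds for the logarithmic derivatives of $\Gamma$, on $[0,N-1]$ we have
$$g(x)\asymp\Big(\frac{N-x}{x+1}\Big)^{1/4},\qquad|w'|\lesssim w/\rho,\qquad|w''|\lesssim w/\rho^2 .$$
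In particular $K(1,0)\gtrsim1$.

Let $y=|n-n'|>\rho/2$. Then $y\ge\rho_>/3$, and
$$w(n)/w(n')\lesssim\big[(1+y/\rho)(1+y/\rho')\big]^{1/4}\lesssim y^{1/2}(\rho\rho')^{-1/4}.$$
This proves (b), and shows that both $K$ and $K_0$ are $O(d)$ in this range.

For (a), write $D(n,n')=\frac2\pi\sin\frac{\pi(n-n')}2\,\phi(n)$, where
$$\phi(x)=\frac{w(x)/w(n')-1}{x-n'}.$$
The sine changes sign under $n\to n+2$. For $\rho\le10$ the second bound in (a) follows from the first, so we need $\phi'$ on $[n,n+2]$ only when $\rho>10$. If $y\le\rho/2$, Taylor's formula gives $|\phi|\lesssim1/\rho\asymp d$ and $|\phi'|\lesssim1/\rho^2$. If $y>\rho/2$, we have just seen that $|\phi|\lesssim d$, and differentiation costs a factor $O(1/\rho+1/y)$. This proves (a).

For (c), let $\hat n=J_z+j$. On the even sites, $H^{\mathsf T}\hat nH-\hat n=H^{\mathsf T}\beta\alpha^{\mathsf T}$ is symmetric of rank one. Its trace is $N/2$, so it is positive semidefinite. Inversion reverses the order of positive matrices, which gives $H^{\mathsf T}(\hat n+1)^{-1}H\le(\hat n+1)^{-1}$. ∎

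## Appendix B. Time spent near the discontinuities

Lemma 2 is trivial for bounded $r$. For $r\ge2$ we show that
$$\|\Pi B^t\Pi\|\le C^t2^{-r/8}\qquad(t\ge1).\tag{12}$$
Given this, on an interval of length $cr$ with $c$ small, the block matrix $(\Pi B^{u-u'}\Pi)_{u,u'}$ has norm at most $3$. That norm is the squared norm of $v\mapsto(\Pi B^uv)_u$. Covering $I$ by such intervals proves the lemma.

**The equator.** On $\mathcal H$, the kernels of $\rho^{1/8}D\rho^{-1/8}$ and $\rho^{1/8}K_0\rho^{-1/8}-K_0$ are dominated by those in (3), with $\kappa=3/8$ and $\kappa=1/8$. For the second we use $|n-n'|\ge|\rho-\rho'|$. So $G$ is bounded in the norm $\|\rho^{1/8}v\|$.

The shuffle at most doubles $\rho$. It sends the strip $|n-j|\le2^{-r}N$ into $\rho\le3\cdot2^{-r}N$, while $\rho\ge N/4$ on the strip itself. This gives (12) for $\Pi_r'$.

**The cut.** On $\ell^2(\mathbb Z)$ use the seminorm
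$$[v]=\sup_{k=4,8,12,\dots}k^{-1/8}\|(S^k-1)v\|.$$
Since $e^{ik\varphi}=1$ on the cut for these $k$, we have $[\Pi_rv]\lesssim2^{-r/8}\|v\|$.

Let $m(k)$ be the largest norm of $v$ on an interval of length $k$. Comparing an interval with its translate by $k$ gives $m(k)\le m(2k)/\sqrt2+k^{1/8}[v]$. As $m$ is bounded, iteration yields
$$m(k)\lesssim k^{1/8}[v].\tag{13}$$

We check that each factor of $B^*$ is bounded in this seminorm.

- $\Theta$ and $K_0$ preserve it.
- The commutator of $S^k$ with $1_{\mathcal H}$ is supported on two intervals of length at most $k$. So $[1_{\mathcal H}v]\lesssim[v]$ by (13).
- Let $z(n)=\sum_{0\le n'<N}d(n,n')|v(n')|$. By (3) and (13), $\|1_{\Lambda_a}z\|\lesssim2^{a/8}[v]$. Where $\rho\ge4k$, an even number of applications of Lemma 1(a) gives $|(S^k-1)Dv|\lesssim kz/\rho$. The remaining part has norm $\lesssim\|1_{\mathcal H}1_{\rho\le5k}z\|$. Both parts have norm $\lesssim k^{1/8}[v]$, so $[Dv]\lesssim[v]$.
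- From $S^kE_\pm^*=E_\pm^*S^{2k}$ we get $[E^*v]\lesssim[v]$, and also $\|(S^2-1)E^*v\|\lesssim[v]$.

On the range of $\Pi_r$ we have $|e^{2i\varphi}-1|\ge1$. Hence
$$\|\Pi_rB^{*t}\Pi_rv\|\le\|(S^2-1)B^{*t}\Pi_rv\|\le C^t2^{-r/8}\|v\|.$$
Taking adjoints gives (12) for $\Pi_r$. ∎

## Appendix C. Commutator estimates

By (7), Lemma 4 follows from
$$\Big\|\sum_{i\in I}[A_i,K]\Big\|\lesssim|I|^{1/2},\qquad\|(S^2+1)[A_i,K]\|+\|[A_i,K](S^2+1)\|\lesssim\epsilon_i^{1/8},\tag{14}$$
because $|e^{2i\varphi}+1|\ge2^{-r/16}$ outside the range of $\Pi_{r/16}$.

**Localization.** Write $A=A_i$, $\epsilon=\epsilon_i$ and
$$(S^2+1)K=1_{\mathcal H}K_11_{\mathcal H}+D',\qquad K_1=(S^2+1)K_0 .$$
The entries of $K_1$ are $O((1+|n-n'|)^{-2})$. The operator $D'$ is $(S^2+1)D$ plus four boundary rows with entries $O(1/\rho')$. Its rows lie in $[0,N+1]$, and $|D'|\lesssim d/\rho$. So $\rho^{1/8}D'\rho^{1/8}$ is bounded, by (4).

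The operator $A$ is an $O(\epsilon)$-Lipschitz multiplier times a power of $S$, and it commutes with $1_{\mathcal H}$. Hence $\|[A,S^2]\|\lesssim\epsilon$ and $\|[A,K_1]\|\lesssim\epsilon\log(1/\epsilon)$.

Moreover, $|Z^k-1|\lesssim(\epsilon\rho)^{1/8}$ on $[0,N+1]$, while $Y_k$ connects only sites with $\rho>1/\epsilon$. In both cases $\|[A,D']\|\lesssim\epsilon^{1/8}$. The identity
$$(S^2+1)[A,K]=[A,(S^2+1)K]-[A,S^2]K$$
now bounds the left product in (14). The same argument for $A^*$ bounds the right product.

**Sums of the $Z^k$.** The operator $Z^k$ translates $\varphi$ by $2\pi\epsilon_i$ in one direction. So $[Z^k,K_0]$ involves only the angles carried across the cut. Either such an angle or its image lies at distance between $\pi\epsilon_i$ and $2\pi\epsilon_i$ from the cut. These sets do not overlap for different $i$. By Cauchy–Schwarz, $K_0$ contributes $O(|I|^{1/2})$.

For $D$, let $V=\sum_{i\in I}Z^{l2^i}$ and $c_a=\#\{i\in I:\epsilon_i\le2^{-a}\}$. On $\Lambda_a$, the terms counted by $c_a$ sum to $c_a+O(1)$. The other terms have squared $\ell^2(\Lambda_a)$ norm
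$$\lesssim2^a|I|+\sum_{i'<i}(\epsilon_i-\epsilon_{i'})^{-1}\lesssim2^a|I|,$$
as is seen by expanding the square and summing geometric series. Since $|c_a-c_b|\le|a-b|$, the block $\Lambda_a\times\Lambda_b$ of $[V,D]$ has Hilbert–Schmidt norm
$$\lesssim2^{-|a-b|/4}\big(|I|^{1/2}+|a-b|\big).$$
Summing over $a-b$ gives $\|[V,D]\|\lesssim|I|^{1/2}$.

**Sums of the $Y_k$.** Here $k$ is divisible by $4$. The entries of $[Y_k,K_0]$ are
$$\big(\chi_k(n)-\chi_k(n'+k)\big)K_0(n,n'+k).$$
On $\mathcal H$ they vanish if $\rho_<>5|k|$, and are otherwise $O(1/(|k|+\rho_>))$.

The entries of $[Y_k,D]$ are
$$\chi_k(n)D(n-k,n')-D(n,n'+k)\chi_k(n'+k).$$
By Lemma 1(a) they are always $O(d)$, and they are $O(|k|d/\rho_<)$ if $\rho_<>5|k|$. They vanish if $\rho_>\le|k|$.

Summing over dyadic $k$, the entries of $\sum_i[A_i,K]$ are $O\big(d\,(1+\log(\rho_>/\rho_<))\big)$. By (3) this sum has norm $O(1)$, which completes the proof of (14). ∎
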